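\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\bx}{\mathbf x}

\begin{document}

\title[Harmonic mean curvature flow with a flat side]
{Harmonic mean curvature flow with a flat side:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caputo and Daskalopoulos that a convex
surface with a flat side admits a short time solution of the harmonic mean
curvature flow, with an interface that moves by curve shortening. The support
function reduces the problem to a quasilinear equation on a torus, which is
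solved by one energy estimate. The proof also determines the regularity of the
power $g=h^p$ of the height at the interface. For $t>0$ this function is always
smooth in the weighted sense of Caputo and Daskalopoulos, and it is $C^\infty$ in
the ordinary sense exactly when $2/p$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

A compact convex surface in $\R^3$ evolves by the \emph{harmonic mean curvature
flow} if its points obey
\begin{equation}
\frac{\partial P}{\partial t}=\frac KH\,N,\qquad
\frac KH=\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)^{-1}, \tag{HMCF}
\end{equation}
where $N$ is the inner unit normal and $\lambda_1,\lambda_2$ are the principal
curvatures.

Andrews \cite{A} proved that the flow contracts smooth strictly convex surfaces
to round points, and Dieter \cite{Di} treated weakly convex surfaces with $H>0$.
On a flat side both $K$ and $H$ vanish. Caputo and Daskalopoulos \cite{CD} showed
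that such a side persists and that its boundary moves by the curve shortening
flow. Following the scheme of \cite{DH}, they use weighted H\"older spaces,
Schauder estimates for a degenerate model operator, a parametrix on the disc, the
inverse function theorem in Banach spaces, and a further argument for higher
regularity. The same method is applied to the $Q_k$ flows in \cite{CDS}. Our aim
is a proof which needs none of these tools.

Let $\mathfrak S$ be the class of compact convex $C^1$ surfaces
$\Sigma\subset\{z\ge0\}$ which have a flat side $\Sigma_1=\Sigma\cap\{z=0\}$, and
for which $\Sigma_2=\Sigma\cap\{z>0\}$ is smooth with positive principal
curvatures. The boundary $\Gamma$ of $\Sigma_1$ is the \emph{interface}. Near it,
$\Sigma$ is a graph $z=h(\bx)$, $\bx=(x,y)$. Fix $0<p<1$ and put $g=h^p$. The
\emph{non-degeneracy condition} of \cite{CD} is
\begin{equation}
|Dg|\ge\lambda\quad\text{and}\quad g_{\tau\tau}\ge\lambda\qquad\text{on }\Gamma
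\tag{$\star$}
\end{equation}
for some $\lambda>0$. Here $\tau$ is the unit tangent of the level curves of $g$,
and the derivatives are limits from outside $\Sigma_1$. A \emph{solution} of the
HMCF is a family $\Sigma_t\in\mathfrak S$, continuous in the Hausdorff distance,
whose strictly convex parts move smoothly by (HMCF) for $t>0$. The flat side stays
in its plane. Throughout,
\[
\beta=\frac p{1-p},\qquad \gamma=\frac2\beta=\frac2p-2 .
\]

\begin{mainthm}
Let $\Sigma_0\in\mathfrak S$, and suppose that $g$ is smooth up to the interface
and satisfies $(\star)$. Then the HMCF has a solution $\Sigma_t\in\mathfrak S$ on
some interval $[0,T]$, $T>0$, with the following properties.
\begin{enumerate}
\item[(i)] The interfaces $\Gamma_t$ form a smooth family of strictly convex
curves and move by the curve shortening flow.
\item[(ii)] Let $d$ be the distance from $\bx$ to $\Gamma_t$. There is a smooth
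positive function $G(\bx,t,\sigma)$ such that, outside the flat side and near
$\Gamma_t$,
\[
g(\bx,t)=d\;G(\bx,t,d^{\gamma}).
\]
In particular, if $2/p$ is an integer, then $g$ is $C^\infty$ in $(\bx,t)$ up to
the interface.
\item[(iii)] For every $p$ the solution is smooth up to the interface in the
weighted sense. That is, near any point of the interface, after a rotation about
the $z$-axis, the strictly convex part is a graph
\[
x=f^\circ(y,t)+z^p\tilde f(z,y,t),
\]
where $f^\circ$ is smooth and all derivatives
$(z\partial_z)^i\partial_y^j\partial_t^l\tilde f$ extend continuously to $z=0$.
\item[(iv)] $Dg$ and $g_{\tau\tau}$ extend continuously to $\Gamma_t$, and
$(\star)$ holds for all $t\in[0,T]$ with a uniform constant.
\end{enumerate}
\end{mainthm}

The Main Theorem of \cite{CD} calls $g$ ``smooth up to the interface''. What is
derived there is membership in all the weighted spaces $C^{k+2+\alpha,p}_s$, which
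is the content of (iii). If the phrase is read as ordinary $C^\infty$ smoothness,
then (ii) proves it when $2/p$ is an integer, and it is false for every other $p$:

\begin{theorem}\label{thm:sharp}
The solution in the Main Theorem is unique. If $2/p$ is not an integer and
$0<t\le T$, then $g(\cdot,t)$ is not of class $C^s$ up to $\Gamma_t$ for any
$s>2/p-1$.
\end{theorem}

The proof of the Main Theorem does not depend on Theorem \ref{thm:sharp}. We do
not discuss the variant in \cite{CD} for initial data of finite regularity.

\smallskip
\noindent\emph{Sketch of the proof.} In terms of the support function $u$ the flow
is $u_t=-1/\Delta u$, so $w=-u_t$ solves the quasilinear equation
$w_t=w^2\Delta w$. The whole flat side corresponds to a single normal direction,
and there is no free boundary. If $r$ is the slope of the surface, then near this
direction the initial data are smooth in $\zeta=r^\beta$ and the coefficients are
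smooth in $\eta=r^2$. We regard $\zeta$ and $\eta$ as independent variables. The
result is a degenerate equation with smooth coefficients and smooth data on a
torus, and Galerkin's method solves it in $C^\infty$. At $\zeta=0$ the equation is
the curve shortening flow.

Several of these ideas have been used elsewhere. The support function is a
standard tool for contracting flows; see \cite{AMZ}, where the persistence of flat
sides is also studied. For Gauss curvature flows with a flat side, Huang, Wang and
Zhou \cite{HWZ1,HWZ2} use the Legendre transform in polar coordinates, with a
power of $r$ as radial variable, as we do in Section \ref{sec:local}. They also
find an arithmetic obstruction to smoothness. Treating two powers of one variable
as independent is a device of Giacomelli, Gnann and Otto \cite{GGO} for
self-similar thin films; see also Angenent \cite{An}. Energy estimates for
degenerate operators go back at least to Kohn and Nirenberg \cite{KN}. Chau and
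Weinkove \cite{CW} combine them with the Nash--Moser theorem to treat Gauss
curvature flows with a flat side.

\smallskip
Section \ref{sec:local} translates the flow and the hypothesis into the new
coordinates. Section \ref{sec:torus} solves the degenerate equation, and Section
\ref{sec:global} applies this to the support function. The Main Theorem is proved
in Section \ref{sec:main} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Local change of coordinates}\label{sec:local}

We use the following facts about support functions \cite[\S\S1.7, 2.5]{S}. Every
convex $1$-homogeneous function $u$ on $\R^3$ has the form
$u(\xi)=\max P\cdot\xi$, where $P$ ranges over a compact convex set. The face of
this set with outer normal $\xi$ has as its support function the directional
derivative of $u$ at $\xi$. It is the point $\nabla u(\xi)$ if $u$ is
differentiable at $\xi$. Smooth, positively curved parts of the boundary
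correspond, by the Gauss map, to regions where $u$ is smooth and $D^2u$ has rank
two. There the nonzero eigenvalues of $|\xi|D^2u$ are $1/\lambda_1$ and
$1/\lambda_2$.

For a surface in $\mathfrak S$, the normals of the strictly convex part fill the
cone
\[
\Omega=\R^3\setminus\{(0,0,\xi_3):\xi_3\le0\}.
\]
On $\Omega$ we have $H/K=|\xi|\Delta u$, and the inward speed of a moving surface
is $-u_t/|\xi|$. Thus (HMCF) is the equation
\begin{equation}\label{eq:u}
u_t=-\frac1{\Delta u}\qquad\text{on }\Omega .
\end{equation}

Write $\nu=(\cos\theta,\sin\theta)$, $\tau=(-\sin\theta,\cos\theta)$ and
$E=r\partial_r$. For a $1$-homogeneous function $u$ on $\Omega$ put
\[
U(r,\theta)=u(\nu,-1/r),\qquad r>0,
\]
so that $u(R\nu,\xi_3)=R\,U(-R/\xi_3,\theta)$ for $R>0>\xi_3$. Differentiating, we
find at $\xi=(\nu,-1/r)$
\begin{equation}\label{eq:grad}
\nabla u=\big((U+EU)\,\nu+U_\theta\,\tau,\ rEU\big),
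\end{equation}
\begin{equation}\label{eq:hess}
\begin{aligned}
u_{\nu\nu}&=E(E+1)U, & u_{\tau\tau}&=U_{\theta\theta}+U+EU,\\
u_{33}&=r^2E(E+1)U,\qquad & u_{\tau3}&=rEU_\theta .
\end{aligned}
\end{equation}

Let $U_0$ be the function obtained in this way from the support function of
$\Sigma_0$.

\begin{lemma}\label{lem:data}
For small $r$ we have $U_0=\phi(r^\beta,\theta)$, where $\phi(\zeta,\theta)$ is
smooth up to $\zeta=0$ and
\[
\phi_{\theta\theta}+\phi>0,\qquad\phi_\zeta>0\qquad\text{at }\zeta=0 .
\]
\end{lemma}

\begin{proof}
The vector $(\nu,-1/r)$ is an outer normal at the point $(\bx,h(\bx))$ where
$Dh=r\nu$. Since $Dh=p^{-1}g^{1/\beta}Dg$, the quantities
\[
\zeta=r^\beta=g\Big(\frac{|Dg|}p\Big)^\beta,\qquad \nu=\frac{Dg}{|Dg|},\qquad
\frac hr=\frac{p\,g}{|Dg|},\qquad U_0=\bx\cdot\nu-\frac hr
\]
are smooth functions of $\bx$ up to $\Gamma$. On $\Gamma$ we have $\zeta=0$ and
$D\zeta\neq0$, and $\nu$ is the outer normal of $\Gamma$, whose curvature
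$g_{\tau\tau}/|Dg|$ is positive. Hence $\bx\mapsto(\zeta,\theta)$ is a
diffeomorphism of an outer collar of $\Gamma$ onto some $[0,\delta)\times S^1$,
and $\phi$ is smooth.

The function $\phi(0,\cdot)$ is the support function of $\Gamma$, so
$\phi_{\theta\theta}+\phi$ is its radius of curvature. Finally, \eqref{eq:grad}
gives $\beta\zeta\phi_\zeta=h/r$, which is $\zeta$ times a smooth positive
function.
\end{proof}

\section{The degenerate equation on the torus}\label{sec:torus}

Let $\T=\R/2\pi\mathbb Z$, and let
$\|F\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha F\|_{L^2}^2$ be the Sobolev norm
on $\T^3$, with inner product $\langle\cdot,\cdot\rangle_k$. We use the embedding
$H^{k+2}\subset C^k$ and Moser's inequalities \cite[Ch.~13, \S3]{T}: for $k\ge1$
and $|\alpha|\le k$,
\begin{align}
\|fF\|_k&\le C\big(\|f\|_{L^\infty}\|F\|_k+\|f\|_k\|F\|_{L^\infty}\big),
\label{eq:m1}\\
\|\partial^\alpha(fF)-f\partial^\alpha F\|_0&\le
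C\big(\|\nabla f\|_{L^\infty}\|F\|_{k-1}+\|f\|_k\|F\|_{L^\infty}\big).
\label{eq:m2}
\end{align}

\begin{prop}\label{prop:torus}
Let $\cL=\sum_{j=1}^mX_j^2+X_0+c$, where $X_0,\dots,X_m$ are smooth vector fields
and $c$ is a smooth function on $\T^3$. For every smooth $W_0>0$ there are $T>0$
and a smooth $W>0$ on $\T^3\times[0,T]$ with
\[
W_t=W^2\cL W,\qquad W(\cdot,0)=W_0 .
\]
\end{prop}

\begin{proof}
We first show that if $W$ is smooth, $W\ge\mu>0$ and $\|W\|_4\le M$, then
\begin{equation}\label{eq:energy}
\langle W,W^2\cL W\rangle_k\le C_k\|W\|_k^2\qquad(k\ge1),
\end{equation}
where $C_k$, like the constants below, depends only on $k,\mu,M$ and $\cL$. Put
\[
I=\|W\|_k,\qquad J^2=\sum_{j\ge1}\|X_jW\|_k^2 .
\]
Then $\|W\|_{C^2}\le C$, $\|W^2\|_k\le CI$ and $\|\cL W\|_{k-1}\le C(I+J)$. Fix
$|\alpha|\le k$, and let $V=\partial^\alpha W$ and $F_j=\partial^\alpha X_jW$.
Apply \eqref{eq:m2} with $f=W^2$ and $F=\cL W$. As the commutators
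$[\partial^\alpha,X_j]$ have order at most $k$, we get
\[
\partial^\alpha(W^2\cL W)=W^2\Big(\sum_{j\ge1}X_jF_j+X_0V\Big)+O(I+J),\qquad
X_jV=F_j+O(I),
\]
with the errors measured in $L^2$. Integration by parts gives
\[
\int W^2V\,X_jF_j=-\int W^2F_j^2+O(IJ),\qquad \int W^2V\,X_0V=O(I^2).
\]
Summing over $j$ and $\alpha$, we bound the left side of \eqref{eq:energy} by
$-\mu^2J^2+CI(I+J)$, which is at most $C_kI^2$.

Now let $\Pi_n$ be the projection onto trigonometric polynomials of degree at most
$n$. It is orthogonal in every $H^k$. In its range, solve the ordinary
differential equation
\[
W_t=\Pi_n(W^2\cL W),\qquad W(0)=\Pi_nW_0 .
\]
Take $\mu=\frac12\min W_0$, $M=2\|W_0\|_4$, and $n$ so large that
$W(0)\ge\frac32\mu$. As long as $W\ge\mu$ and $\|W\|_4\le M$, \eqref{eq:energy}
and \eqref{eq:m1} give
\[
\|W(t)\|_k\le e^{C_kt}\|W_0\|_k,\qquad
\|W_t\|_{L^\infty}\le C\|W^2\cL W\|_2\le C .
\]
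So these two conditions persist on an interval $[0,T]$ which does not depend on
$n$. On this interval all Sobolev norms of $W$, and therefore of $W_t$, are
bounded independently of $n$. By the Arzel\`a--Ascoli theorem a subsequence
converges in $C([0,T];C^k)$ for all $k$. The limit is at least $\mu$ and solves
the equation, so it is also smooth in $t$.
\end{proof}

\section{Global change of coordinates and existence}\label{sec:global}

Close off the half cylinder $\{\xi_1^2+\xi_2^2=1,\ \xi_3\le0\}$ with a convex cap,
to obtain a smooth surface $\cC$. Each ray of $\Omega$ crosses $\cC$ once,
transversally. Hence a $1$-homogeneous function $u$ on $\Omega$ is determined by
$U=u|_\cC$. This agrees with our earlier notation, $(r,\theta)$ being coordinates
on the end of $\cC$. The formula $LU=(\Delta u)|_\cC$ defines an operator on
$\cC$. It is elliptic, since up to radial projection and positive factors it is
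$\Delta_{S^2}+2$. Equation \eqref{eq:u} becomes $U_t=-1/LU$, and by
\eqref{eq:hess}, on the end of $\cC$,
\begin{equation}\label{eq:L}
L=(E+1)^2+\partial_\theta^2+r^2E(E+1)
 =\big(\sqrt{1+r^2}\,E\big)^2+\partial_\theta^2+2E+1 .
\end{equation}
On functions of $\zeta=r^\beta$ and $\eta=r^2$, the operators $E$ and $L$ act as
\begin{equation}\label{eq:unfold}
\cE=\beta\zeta\partial_\zeta+2\eta\partial_\eta,\qquad
\cL=(\cE+1)^2+\partial_\theta^2+\eta\,\cE(\cE+1).
\end{equation}

\begin{prop}\label{prop:exist}
For some $T>0$ there is a smooth solution of $U_t=-1/LU$ on $\cC\times[0,T]$ with
$U(\cdot,0)=U_0$, which for small $r$ equals $\Phi(r^\beta,r^2,\theta,t)$. Here
\begin{equation}\label{eq:Phi}
\Phi(\zeta,\eta,\theta,t)=\phi^\circ(\theta,t)+\zeta\,\Psi(\zeta,\eta,\theta,t),
\end{equation}
with $\phi^\circ$ and $\Psi$ smooth for $(\zeta,\eta)$ near $0$. Moreover
$\Phi=\phi(\zeta,\theta)$ at $t=0$, and $\Phi_t=-1/\cL\Phi<0$. In particular
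\begin{equation}\label{eq:csf}
\phi^\circ_t=-1/\rho,\qquad\text{where }\
\rho=\phi^\circ_{\theta\theta}+\phi^\circ>0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: passing to the torus.} The principal part of $L$ is locally a sum of
squares of vector fields. Patching with cut-off functions whose squares add up to
$1$, we write $L=\sum_{j=1}^mY_j^2+Y_0+c$ on $\cC$, in such a way that for small
$r$ this is the last expression in \eqref{eq:L}.

Identify $\cC$ with the open unit disc in $\T^2$ by a diffeomorphism which is
$(r,\theta)\mapsto(1-r^\beta)\nu$ for small $r$. Near the unit circle we use the
coordinates $(\zeta,\theta)$ of the point $(1-\zeta)\nu$. Let $\eta$ be the last
coordinate of $\T^3=\T^2\times\T$, and embed $\cC$ in $\T^3$ as the graph of a
smooth function equal to $r^2$ for small $r$. Then $\cC$ is a closed submanifold
of $\T^3\setminus Z$, where $Z$ is the two-dimensional torus $\{\zeta=0\}$. Near
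$Z$ it is given by $\zeta=r^\beta$, $\eta=r^2$.

Choose a smooth function $b>-1$ on $\T$ with $b(\eta)=\eta$ near $0$. Near $Z$ put
$\cE=\beta\zeta\partial_\zeta+2b(\eta)\partial_\eta$ and
\[
X_1=\sqrt{1+b}\;\cE,\quad X_2=\partial_\theta,\quad X_j=0\ \ (j>2),\quad
X_0=2\cE,\quad c=1,\quad \Phi_0=\phi(\zeta,\theta).
\]
Along $\cC$ these agree with $Y_j$, $c$ and $U_0$. By a partition of unity we
extend them smoothly to $\T^3$, keeping this agreement on all of $\cC$. The
operator $\cL=\sum_{j\ge1} X_j^2+X_0+c$ is given by \eqref{eq:unfold} for small
$\zeta,\eta$. Since the $X_j$ are tangent to $\cC$, we have
$(\cL F)|_\cC=L(F|_\cC)$ for every smooth $F$.

\smallskip
\emph{Step 2: solving the equation.} We have $\cL\Phi_0=LU_0>0$ on $\cC$, and
$\cL\Phi_0=\phi_{\theta\theta}+\phi>0$ on $Z$. So there is a smooth $W_0>0$ on
$\T^3$ equal to $1/\cL\Phi_0$ in a neighborhood $\mathcal O$ of the compact set
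$\cC\cup Z$. Take $W$ from Proposition \ref{prop:torus} and set
\[
\Phi=\Phi_0-\int_0^tW\,dt' .
\]
Then $(1/W)_t=-\cL W=(\cL\Phi)_t$. Hence $\cL\Phi=1/W$ and $\Phi_t=-1/\cL\Phi$ in
$\mathcal O\times[0,T]$. We let $U=\Phi|_\cC$.

\smallskip
\emph{Step 3: the solution on $Z$.} Let $\phi^\circ(\theta,t)=\Phi(0,0,\theta,t)$.
Since $\cE$ vanishes at $\zeta=\eta=0$, this function satisfies \eqref{eq:csf}.
The $X_j$ are tangent to $Z$, so $\cL$ acts on functions on $Z$. If we regard
$\phi^\circ$ as such a function, independent of $\eta$, then $\cL\phi^\circ=\rho$.
Therefore $V=\Phi-\phi^\circ$ satisfies
\[
V_t=(W/\rho)\,\cL V\quad\text{on }Z\times[0,T],\qquad V(\cdot,0)=0 .
\]
As $Z$ is compact and has no boundary, the weak maximum principle gives $V=0$ on
$Z$. This is \eqref{eq:Phi}.
\end{proof}

\section{The proof of the Main Theorem}\label{sec:main}

Let $u$ be the $1$-homogeneous extension of $U$ to $\Omega$. It solves
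\eqref{eq:u}. By Lemma \ref{lem:data} we may decrease $T$ so that
$\Psi(0,0,\theta,t)>0$ on $[0,T]$.

\smallskip
\emph{The surfaces, and (i).} By \eqref{eq:hess} and \eqref{eq:Phi}, as $r\to0$ we
have, uniformly in $\theta$ and $t$,
\[
u_{\tau\tau}\to\rho,\qquad u_{\tau3}=O(r\zeta),\qquad
u_{33}=r^2\zeta\,\big(\beta(\beta+1)\Psi+o(1)\big).
\]
Consequently, for $r$ below some $r_0$ which does not depend on $t$,
\begin{equation}\label{eq:schur}
u_{33}>0,\qquad u_{\tau\tau}-\frac{u_{\tau3}^2}{u_{33}}=\rho+o(1)>0 .
\end{equation}
So $D^2u$ is positive definite on the tangent planes of $\cC$ for $r<r_0$. On the
remaining compact part of $\cC$ the same is true at $t=0$, and hence on $[0,T]$ if
we decrease $T$ once more. Since $D^2u\,\xi=0$, the matrix $D^2u$ is nonnegative
and has rank two throughout $\Omega$.

As $U$ is bounded, $u$ extends continuously by zero to $\R^3\setminus\Omega$. It
is convex on each line contained in $\Omega$, and by approximation on every line.
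Thus $u(\cdot,t)$ is the support function of a convex body, whose boundary we call
$\Sigma_t$. At $t=0$ this is the given surface.

Since $u(0,0,-1)=0$, the body lies in $\{z\ge0\}$. Its face in the plane $z=0$ has
support function
\[
\lim_{r\to0}\frac{u(r\nu,-1,t)}r=\phi^\circ(\theta,t).
\]
So this face is bounded by a smooth curve $\Gamma_t$ with radius of curvature
$\rho>0$, and \eqref{eq:csf} is the curve shortening flow for $\Gamma_t$. This
proves (i). The rest of $\Sigma_t$ is the smooth, positively curved surface
$\nabla u(\cC,t)$. It moves by (HMCF), and its speed $-U_t/|\xi|=O(r)$ tends to
zero at the interface. That $\Sigma_t$ is $C^1$ across $\Gamma_t$, and so belongs
to $\mathfrak S$, will follow from (ii), because $h=g^{1/p}$ and $1/p>1$.

\smallskip
\emph{Proof of (ii).} Write $\cE\Phi=\zeta Q$, where $Q=(\beta+\cE)\Psi$ is
positive for small $\zeta,\eta$. By \eqref{eq:grad} and the identity
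$r^p=\zeta^{1-p}$, the surface is described near $\Gamma_t$ by
\begin{equation}\label{eq:param}
\bx=(\Phi+\zeta Q)\,\nu+\Phi_\theta\,\tau,\qquad g=(r\zeta Q)^p=\zeta\,Q^p,
\end{equation}
with $\zeta>0$ and $\eta=\zeta^\gamma$. We now regard $\bx$ and $g=\zeta Q^p$ as
smooth functions of the independent variables $\zeta,\eta,\theta,t$. At $\zeta=0$,
for any $\eta$, the point $\bx$ is the point of $\Gamma_t$ with normal $\nu$, and
\[
\bx_\eta=0,\qquad \bx_\theta=\rho\,\tau,\qquad \nu\cdot\bx_\zeta=\Psi+Q>0 .
\]
The signed distance $d$ from $\bx$ to $\Gamma_t$ is therefore $d=\zeta A$, where
$A$ is smooth and $A=\Psi+Q$ at $\zeta=0$. On the compact set $\{\zeta=\eta=0\}$
the map
\[
(\zeta,\eta,\theta,t)\longmapsto(\bx,t,\sigma),\qquad\sigma=\eta A^\gamma,
\]
is injective and has invertible differential. So it is a diffeomorphism near this
set. It turns the conditions $\zeta>0$, $\eta=\zeta^\gamma$ into $d>0$,
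$\sigma=d^\gamma$. Thus (ii) holds, with $G=Q^p/A$ expressed in the variables
$(\bx,t,\sigma)$.

\smallskip
\emph{Proof of (iii).} Rotate so that $\theta=0$ at the given point. In the same
way as before, $(g,\ \eta Q^{p\gamma},\ y,\ t)$ are local coordinates there, and
on the surface the first two equal $z^p$ and $z^{p\gamma}$. Where $g=0$ the point
$\bx$ lies on $\Gamma_t$, which is locally a graph $x=f^\circ(y,t)$. Hence
\[
x=f^\circ(y,t)+z^pF(z^p,z^{p\gamma},y,t)
\]
with $F$ smooth. The operators $z\partial_z$, $\partial_y$, $\partial_t$ preserve
the class of smooth functions of $(z^p,z^{p\gamma},y,t)$, and (iii) follows.

\smallskip
\emph{Proof of (iv).} By (ii),
\[
Dg=(G+\gamma d^\gamma G_\sigma)\,Dd+d\,D_\bx G,
\]
which tends to $G\nu$ at the interface. The quotient $g_{\tau\tau}/|Dg|$ is the
curvature of the level curve of $g$, and this curve has normal $\nu$. Along it the
height $u_3$ is constant, so $u_{\tau3}\,d\theta+u_{33}\,d\xi_3=0$. Its radius of
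curvature is thus
\[
\tau\cdot\frac{d\bx}{d\theta}=u_{\tau\tau}-\frac{u_{\tau3}^2}{u_{33}},
\]
which tends to $\rho$ by \eqref{eq:schur}. On $\Gamma_t$ we obtain $|Dg|=G$ and
$g_{\tau\tau}=G/\rho$. Both have positive lower bounds on $[0,T]$, and the proof
is complete. \qed

\section{Uniqueness and optimal regularity}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Uniqueness.} Let $\tilde u$ be the support function of another solution with
the same initial surface. Since $U_t$ is bounded, $\Delta u\ge\mu>0$ on
$S^2\cap\Omega$ for some constant $\mu$. Put $\delta=\varepsilon e^{5t/\mu^2}$,
with $\varepsilon>0$ so small that $\delta\le\mu/4$ on $[0,T]$. Suppose that
$|\tilde u-u|$ reaches the value $\delta$ on $S^2$, and consider the first time it
does so. This time is positive. The point lies in $\Omega$, because both functions
vanish at $(0,0,-1)$.

Choose the sign so that $\pm(\tilde u-u)=\delta$ there. Then
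$\pm(\tilde u-u)-\delta|\xi|$ has a spatial maximum at this point, whence
$\pm(\Delta\tilde u-\Delta u)\le2\delta$. By \eqref{eq:u},
\[
\frac{5\delta}{\mu^2}\le\pm(\tilde u-u)_t
=\pm\Big(\frac1{\Delta u}-\frac1{\Delta\tilde u}\Big)
\le\frac{2\delta}{\Delta u\,(\Delta u\pm2\delta)}\le\frac{4\delta}{\mu^2},
\]
a contradiction. Letting $\varepsilon\to0$ gives $\tilde u=u$.

\smallskip
\emph{Optimality.} Let $a=\Psi>0$ and $B=\Psi_\eta$, both taken at $\zeta=\eta=0$.
Comparing the Taylor coefficients of $\zeta\eta$ in $\Phi_t=-1/\cL\Phi$, we find
from \eqref{eq:unfold} and \eqref{eq:Phi} that
\[
B_t=\rho^{-2}\big(B_{\theta\theta}+(\beta+3)^2B+\beta(\beta+1)\,a\big),\qquad
B(\cdot,0)=0 .
\]
By the maximum principle, $B>0$ for $t>0$. At $\zeta=0$ we have
\[
Q=\beta a+(\beta+2)B\eta+O(\eta^2),\qquad
A=(\beta+1)a+(\beta+3)B\eta+O(\eta^2).
\]
Since $p=\beta/(\beta+1)$, it follows that at $\zeta=\eta=0$
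\[
\partial_\eta\log\frac{Q^p}A
=\frac Ba\Big(\frac{\beta+2}{\beta+1}-\frac{\beta+3}{\beta+1}\Big)<0 .
\]
Thus $G_\sigma(\bx,t,0)<0$ for $\bx\in\Gamma_t$ and $t>0$. Along any outer normal
line of $\Gamma_t$, (ii) now gives
\[
g=d\,G(\bx,t,0)-\big(C+o(1)\big)\,d^{\,2/p-1},\qquad C>0,
\]
and the first term is a smooth function of $d$. If $2/p$ is not an integer, this
is incompatible with a Taylor expansion of $g$ in $d$ with remainder $O(d^s)$,
$s>2/p-1$.
\end{proof}

\end{document}
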